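\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\LMlt}{\operatorname{LMlt}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Reflections, Sylow subloops, and simple Bol loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Glauberman proved the theorems of Sylow and Hall for Moufang loops and Bruck loops of odd order. Foguel, Kinyon and Phillips left open whether they hold for all Bol loops of odd order. We show that they do not. For every finite set of at least two odd primes, we construct a simple Bol loop whose order has exactly these prime divisors, and which has no proper non-trivial Hall subloop. The construction adapts the mechanism behind Bachiller's simple left braces. We also determine what is true up to isotopy. A finite Bol loop with solvable left multiplication group has an isotope with a Sylow $p$-subloop whenever $p$ is odd, and this fails for $p=2$.
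\end{abstract}

{\bf Keywords:} Bol loops, Sylow subloops, Hall subloops, simple loops, Bol reflections, left braces.

{\bf MSC:} 20N05, 20D20, 20E22.

\section{Introduction}

A loop is a set with a product and a neutral element in which the equations $ax=b$ and $ya=b$ have unique solutions. A (left) Bol loop is a loop satisfying
$$x(y(xz))=(x(yx))z.$$
This class contains the groups, the Moufang loops and the Bruck loops. A large part of the theory of finite loops is concerned with deciding which of the arithmetic theorems on finite groups hold in these classes. If $\pi$ is a set of primes, a Hall $\pi$-subloop of a finite loop $Q$ is a subloop whose order is the $\pi$-part $|Q|_\pi$ of $|Q|$. For $\pi=\{p\}$ it is called a Sylow $p$-subloop.

Glauberman \cite{Gl1,Gl2} proved that Bruck loops and Moufang loops of odd order have Hall $\pi$-subloops for every $\pi$. Grishkov and Zavarnitsine \cite{GZ} determined when a finite Moufang loop has a Sylow $p$-subloop; for $p=2$ it always does. Baumeister and Stein \cite{BS2} proved that finite Bruck loops also have Sylow $2$-subloops. There are exceptions at odd primes. The simple Moufang loop of order $120$ has no element of order $5$, and there is a Bol loop of order $96$ and exponent $2$ \cite{BS1,Nagy2}. These exceptions have even order, and their left multiplication group $\LMlt(Q)$, generated by the maps $\lambda_x:y\mapsto xy$, is not solvable.

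Foguel, Kinyon and Phillips \cite{FKP} began to extend Glauberman's theory to all Bol loops of odd order. They proved that these loops satisfy the theorems of Cauchy and Lagrange, and that their left multiplication groups have odd order. They left open the theorems of Sylow and Hall \cite[Section 6]{FKP}, and the theorem of Feit and Thompson. The last one was refuted by Nagy \cite{Nagy1}, who found a non-associative simple Bol loop of odd order. In this article we settle the other two. Our main results are the following.
\begin{enumerate}[(1)]
\item For every finite set $\Pi$ of at least two odd primes, there is a simple Bol loop whose order has $\Pi$ as its set of prime divisors, and which has no Hall $\pi$-subloop for any $\emptyset\neq\pi\subsetneq\Pi$ (Theorem \ref{simple}).
\item For every odd prime $p$ and every $d\geq 2$, there is a Bol loop of odd order divisible by $p^d$ whose $p$-subloops all have order at most $p$ (Theorem \ref{small}). So the Cauchy theorem of \cite{FKP} cannot be improved.
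\item If $\LMlt(Q)$ is solvable and $p$ is odd, then some isotope of the finite Bol loop $Q$ has a Sylow $p$-subloop (Theorem \ref{sylow}). If $|Q|$ is odd, one isotope has Hall subloops for all sets of primes (Proposition \ref{hall}).
\item There is a finite Bol loop with solvable left multiplication group, no isotope of which has a Sylow $2$-subloop (Theorem \ref{two}).
\end{enumerate}
Thus, for Bol loops with solvable left multiplication group, Sylow's existence theorem fails at every prime, and up to isotopy it holds exactly at the odd primes.

Our constructions take their idea from Bachiller's finite simple left braces \cite{B}. He starts from a regular affine group due to Heged\H{u}s \cite{H}, on which the function $q(\vec x,x_{n+1})=x_{n+1}-\Phi(\vec x)$, where $\Phi$ is a quadratic form, is a homomorphism. The kernel acts regularly on each level set of $q$. He then lets the value of $q$ decide how an element acts on the Sylow subgroup for a second prime, while that subgroup acts back by maps preserving $q$. A non-zero ideal is forced to pass from one prime to the other, and so it is the whole brace. We describe a Bol loop by assigning an involution to each edge of a complete bipartite graph, and we define a function $q$ on the edges with the same regularity property. Its value decides which involution is assigned to the edge.

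The plan of the article is the following. Section 2 recalls the description of Bol loops by involutions. Section 3 defines the function $q$ and the corresponding extension. In Section 4 we use this extension to eliminate subloops, and in Section 5 we use it twice to obtain the simple loops. Section 6 contains the positive results. Section 7 gives two explicit loops: one of order $63$ without a Sylow $3$-subloop, and the loop in (4).

\section{Preliminary results about Bol loops}

All groups, modules and loops are finite. For the basic notions about loops we refer to \cite{Pf}. We use freely the odd order theorem, Hall's theorems for solvable groups, and the elementary facts on coprime action; see \cite{DH} for the last two.

\begin{definition}
Let $\Gamma$ be a group with a subgroup $\Gamma^+$ of index $2$. Suppose that $\Gamma$ acts, not necessarily faithfully, on a finite non-empty set $\Delta=\Delta^+\sqcup\Delta^-$, that $\Gamma^+$ preserves the two sides $\Delta^\pm$, and that the other elements exchange them. If $R$ is a non-empty union of conjugacy classes of involutions in $\Gamma\setminus\Gamma^+$, we call $(\Gamma,\Delta,R)$ a \emph{system}, of \emph{size} $|\Delta^+|$. The elements of $R$ are its \emph{reflections}.

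An \emph{edge} is a pair $e=xy=\{x,y\}$ of points on opposite sides. We write $\Gamma_e$ for its setwise stabilizer, and $R_e=R\cap\Gamma_e$. The system is \emph{exact} if every $R_e$ has exactly one element, which we then denote by $r_e$.
\end{definition}

If all the sets $R_e$ are non-empty, then $\Gamma^+$ is transitive on each side. A \emph{morphism} of systems is a group homomorphism sending reflections to reflections, together with an equivariant map on points which preserves the sides.

In an exact system, we say that a subset $O=O^+\sqcup O^-$ meeting both sides is \emph{closed} if $r_eO=O$ for every edge $e\subseteq O$. We then put $R_O=\{r\in R:rO=O\}$, and $(\gen{R_O},O,R_O)$ is again an exact system. Distinct reflections of an exact system never agree at a point. Hence $|R_O|=|O^+|$, and
\begin{equation}\label{count}
\text{a non-empty set $O$ which is invariant under $|O^+|$ reflections is closed.}
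\end{equation}

The next lemma is the well-known description of Bol loops by Bol reflections (see \cite{FN,A}). We prove it in the form that we need.

\begin{lemma}\label{dictionary}
Let $(\Gamma,\Delta,R)$ be an exact system, and let $e=oo'$ be an edge with $o\in\Delta^+$. For $x,y\in\Delta^+$, write $r_x=r_{xo'}$ and $x\cdot y=r_xr_o(y)$.
\begin{enumerate}[(a)]
\item This product defines a Bol loop $Q_e$, and $\LMlt(Q_e)$ is a section of $\Gamma^+$. As $e$ varies, we obtain exactly the loop isotopes of $Q_e$, up to isomorphism.
\item Every Bol loop $Q$ arises in this way, with $\Gamma^+\leq\LMlt(Q)\times\LMlt(Q)$.
\item The subloops of $Q_e$ are the sets $O^+$, where $O$ is closed and contains $e$.
\item If $O$ is as in (c) and $O^+$ is a normal subloop, there is a normal subgroup $N$ of $\gen R$, contained in $\Gamma^+$, such that $O=No\cup No'$, and such that $r_{xy}r_{x'y}\in N$ for every edge $xy$ and every $x'\in Nx$.
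\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $x\mapsto r_x$ is a bijection $\Delta^+\to R$, and $o$ is a neutral element. The equation $x\cdot y=w$ says that $r_x$ exchanges $r_oy$ and $w$, so any two of $x,y,w$ determine the third. The element $r_xr_or_yr_or_x$ is a conjugate of $r_y$, so it is some $r_u$. Then $\lambda_x\lambda_y\lambda_x=\lambda_u$, and evaluation at $o$ gives $u=x\cdot(y\cdot x)$. This is the Bol identity. Every loop isotope is isomorphic to a principal isotope, with product $(x/b)\cdot(a\backslash y)$. This is the product attached to the edge $\{a\cdot b,\,r_ob\}$, and every edge has this form.

(b) Take $\Delta^\pm=Q\times\{\pm\}$, and let $r_a$ exchange $(x,-)$ and $(ax,+)$ for all $x$. In a Bol loop $\lambda_a\lambda_b^{-1}\lambda_a$ is a left translation. So the set $R$ of all $r_a$ is invariant under conjugation in $\Gamma=\gen R$. This system is exact, and the edge joining the two copies of the neutral element gives $Q$.

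(c) If $O\supseteq e$ is closed, then $O^+$ is closed under the product. Conversely, let $S$ be a subloop. Every edge of $O=S\cup r_oS$ is fixed by some $r_x$ with $x\in S$, and $r_x(r_oS)=x\cdot S=S$. Hence $O$ is closed.

(d) Let $\varphi:Q_e\to Q_e/O^+$ be the projection. Map $\Delta$ onto the set attached to $Q_e/O^+$ in (b), by $x\mapsto(\varphi x,+)$ and $r_ox\mapsto(\varphi x,-)$. Then $r_x$ induces $r_{\varphi x}$. Let $N$ be the kernel of the resulting action of $\gen R$. It preserves $O^+$ and $O^-$, and it contains $r_xr_o$ and $r_or_x$ for $x\in O^+$. This gives the first assertion. If $x'\in Nx$, then $r_{xy}$ and $r_{x'y}$ induce the reflection of the same edge, which gives the second.
\end{proof}

We call a system \emph{odd} if $|\Gamma^+|$ is odd. Then $\Gamma$ is solvable, and all its involutions are conjugate under $\Gamma^+$, so $R$ is the set of all involutions. The following lemma is a form of results of Glauberman; compare \cite[Section 4]{FKP}.

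\begin{lemma}\label{odd}
Let $(\Gamma,\Delta,R)$ be an odd system, and $\pi$ a set of odd primes.
\begin{enumerate}[(a)]
\item If $T$ is a Hall $(\pi\cup\{2\})$-subgroup of $\Gamma$, then $|R\cap T|=|R|_\pi$.
\item If the system is exact, $O$ is closed, and $|O^+|$ is a $\pi$-number, then $R_O\subseteq T$ for some such $T$. If $|O^+|=|\Delta^+|_\pi$, then $R_O=R\cap T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $r\in R$. After conjugating, $T$ contains a Hall $(\pi\cup\{2\})$-subgroup of $C_\Gamma(r)$, and hence contains $r$. Then $|R\cap T|=|T:C_T(r)|=|R|_\pi$.

(b) Apply (a) to $(\gen{R_O},O,R_O)$. It shows that $R_O$ lies in a $(\pi\cup\{2\})$-subgroup, and hence in some $T$. The last assertion follows by counting.
\end{proof}

\section{Extensions of systems of reflections}

Let $(\Gamma,\Delta,R)$ be a system of size $n$, and let $L$ be a $\Gamma$-module of odd order. By an \emph{$L$-family} we mean a $\Gamma$-set $W=\bigsqcup_eW_e$, indexed by the edges, with a regular action of $L$ on each $W_e$, such that
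$$gW_e=W_{ge},\qquad g(w+l)=gw+gl.$$
Since $|L|$ is odd, two points $w,w'\in W_e$ have a midpoint $\frac12(w+w')\in W_e$.

We want a new system in which the points of $W$ take the place of the edges. Let $\wt\Delta$ be the set of pairs $(x,u)$, where $x\in\Delta$, and $u$ chooses a point $u(e)\in W_e$ for each edge $e$ containing $x$. The side of $(x,u)$ is the side of $x$. Let $M=\Fun(\Delta,L)/L$ be the module of functions modulo constants, with $(gf)(x)=gf(g^{-1}x)$. Then $\wt\Gamma=M\rtimes\Gamma$ acts on $\wt\Delta$ by
\begin{align*}
g(x,u)&=\bigl(gx,\ e\mapsto gu(g^{-1}e)\bigr),\\
f(x,u)&=\bigl(x,\ xy\mapsto u(xy)+f(y)-f(x)\bigr).
\end{align*}
Let $\wt R$ be the set of involutions of $\wt\Gamma$ whose image lies in $R$. For an edge $\wt e=\{(x,u),(y,v)\}$ of $\wt\Delta$, define
$$q(\wt e)=\tfrac12\bigl(u(xy)+v(xy)\bigr)\in W_{xy}.$$

\begin{theorem}\label{extension}
The triple $(\wt\Gamma,\wt\Delta,\wt R)$ is a system of size $n|L|^n$. The map $q$ is onto $W$, it is $\Gamma$-equivariant, and $M$ acts regularly on each of its fibres. For every edge $\wt e$, the projection $\wt\Gamma\to\Gamma$ induces a bijection
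$$\wt R_{\wt e}\longrightarrow\{r\in R:\ r\text{ fixes }q(\wt e)\}.$$
In particular, if every point of $W$ is fixed by exactly one element of $R$, the new system is exact.
\end{theorem}

\begin{proof}
The size, the surjectivity and the equivariance are clear. An element $f\in M$ adds opposite elements of $L$ to $u(xy)$ and $v(xy)$, so it preserves $q$.

Take edges $\{(x,u),(y,v)\}$ and $\{(x,u_1),(y,v_1)\}$. A function $f$ sends the first one to the second one if and only if
$$f(y')-f(x)=u_1(xy')-u(xy'),\qquad f(x')-f(y)=v_1(x'y)-v(x'y),$$
for all $y'$ on the side of $y$ and all $x'$ on the side of $x$. Normalize $f(x)=0$. The first equations determine $f$ on the side of $y$, and then the second ones determine it on the side of $x$. The only compatibility condition comes from $x'=x$, and it says that
$$\bigl(u_1(xy)-u(xy)\bigr)+\bigl(v_1(xy)-v(xy)\bigr)=0.$$
This holds exactly when $q$ takes the same value on the two edges. So $M$ is regular on each fibre.

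It follows that each $g\in\Gamma$ fixing $q(\wt e)$ has exactly one lift fixing $\wt e$. Thus $\wt\Gamma_{\wt e}$ maps isomorphically onto the stabilizer of $q(\wt e)$. An isomorphism preserves involutions, so we obtain the bijection.
\end{proof}

\begin{remark}
Suppose that $L=\F_p$, and choose an origin in each $W_e$. Regard $(x,u)$ as the vector $(\delta_x,u)$ of $\F_p^\Delta\oplus\F_p^\Delta$, where $\delta_x$ is the indicator function of $x$, and $u$ is extended by zero on the side of $x$. Then $2q$ is the polar form of the quadratic form $(a,u)\mapsto\sum_za(z)u(z)$, and $M$ acts by unipotent isometries. So $q$ and $M$ play the roles of the function $q$ of \cite[Section 5]{B} and of its kernel.
\end{remark}

\section{A family of Bol loops with small $p$-subloops}

Our first application of Theorem \ref{extension} leaves the sets $R_e$ unchanged, but attaches a vector to each edge. Let $(\Gamma,\Delta,R)$ be a system of size $n$, and $L$ a $\Gamma$-module of odd order. Suppose that for each edge we are given a decomposition
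\begin{equation}\label{decomposition}
L=L_e\oplus L'_e,\qquad gL_e=L_{ge},\quad gL'_e=L'_{ge},\quad R_e\text{ acts trivially on }L_e.
\end{equation}
Let $\theta_e$ be the projection onto $L'_e$ along $L_e$.

The group $L\rtimes\Gamma$ acts on $\Delta$ and on the module $L$ through $\Gamma$. Take as reflections its involutions lying over $R$, that is, the pairs $(m,r)$ with $r\in R$ and $rm=-m$. We define an $L$-family for this system by
$$W_e=\{e\}\times L,\qquad (m,g)(e,l)=(ge,\ gl+\theta_{ge}m).$$
A reflection $(m,r)$ fixes $(e,l)$ if and only if $r\in R_e$ and $\theta_em=l-rl$. For $r\in R_e$, the equation $rm=-m$ forces $m\in L'_e$. So there is exactly one solution for each $r\in R_e$, namely $m=l-rl$.

Now apply Theorem \ref{extension}, identifying $W_e$ with $L$. For an edge $e=xy$ and a point $(x,u)$, put $\alpha_e(x,u)=\frac12(1-\theta_e)u(e)$, and do the same for the points over $y$. For an edge $\wt e=\{\wt x,\wt y\}$ over $e$, put
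\begin{equation}\label{label}
w(\wt e)=(1-\theta_e)q(\wt e)=\alpha_e(\wt x)+\alpha_e(\wt y)\in L_e.
\end{equation}
We have proved the following.

\begin{proposition}\label{cover}
Given \eqref{decomposition}, there is a system $(\wt\Gamma,\wt\Delta,\wt R)$ of size $n|L|^n$, with a morphism onto $(\Gamma,\Delta,R)$, such that:
\begin{enumerate}[(a)]
\item $\wt\Gamma=K\rtimes\Gamma$, where $K$ is the module $(\Fun(\Delta,L)/L)\oplus L$;
\item $\wt R_{\wt e}\to R_e$ is a bijection for every edge $\wt e$ over $e$;
\item the function $w$ takes all the values of $L_e$ on the edges over $e$, and $w(\wt g\,\wt e)=g\,w(\wt e)$ whenever $\wt g\in\wt\Gamma$ has image $g$.
\end{enumerate}
\end{proposition}

These vectors restrict the closed sets. For a prime $\ell$, let $w_\ell$ be the $\ell$-primary component of $w$.

\begin{lemma}\label{obstruction}
Consider an exact system with a morphism to the system of Proposition \ref{cover}. Let $O$ be a closed subset of it, containing an edge with images $\wt e$ in $\wt\Delta$ and $e$ in $\Delta$. Let $\ell$ be a prime not dividing $|O^+|$. If $g\in\Gamma_e$ lies in the image of $\gen{R_O}$, then $g$ fixes $w_\ell(\wt e)$.
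\end{lemma}

\begin{proof}
Write $e=xy$, and let $O_x$ and $O_y$ be the sets of points of $O$ over $x$ and $y$. We regard $\alpha=\alpha_e$ and $w$ as functions on these points and on the edges between them. The set $O_x$ is a block of a transitive group on $O^+$, so $|O_x|$ divides $|O^+|$.

Take $a\in O_x$ and $b\in O_y$. The reflection $r=r_{ab}$ has its image in $R_e$. Hence it exchanges $O_x$ and $O_y$, and it preserves $w$ on the edges between them. By \eqref{label}, for every $a'\in O_x$,
$$\alpha(a')+\alpha(b)=\alpha(ra')+\alpha(a).$$
Summing over $a'$, we get
$$|O_x|\bigl(\alpha(a)-\alpha(b)\bigr)=\sum_{a'\in O_x}\alpha(a')-\sum_{b'\in O_y}\alpha(b').$$
Since $\ell\nmid|O_x|$, the $\ell$-component of $\alpha(a)-\alpha(b)$ does not depend on $a$ or $b$. So the $\ell$-component of $\alpha$ is constant on $O_x$ and on $O_y$, and $w_\ell$ is constant on the edges of $O$ over $e$. An element of $\gen{R_O}$ with image $g$ permutes these edges, and Proposition \ref{cover}(c) gives the result.
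\end{proof}

\begin{theorem}\label{small}
Let $p$ and $\ell$ be different odd primes, and let $d\geq2$. For some $k$, there is a Bol loop of order $p^d\ell^k$ in which every subloop of $p$-power order has order at most $p$.
\end{theorem}

\begin{proof}
Let $V=\F_p^d$, $Z=\bigwedge^2V$, and $E=V\times Z$ with product
$$(a,s)(b,t)=(a+b,\ s+t+a\wedge b).$$
Put $\Gamma=E\rtimes\gen\tau$, where $\tau$ is the involution $(a,s)\mapsto(-a,s)$. Then $Z$ is central, and the set of involutions is $R=\{(a,0)\tau:a\in V\}$. Let $\Delta=\Gamma/Z$, with $\Delta^+=E/Z$. The group $\Gamma/Z$ acts regularly on $\Delta$, and $R$ maps bijectively onto the complement of $E/Z$. So this system is exact, of size $p^d$.

Take $L=\F_\ell\Gamma$, and let $L_e$ and $L'_e$ be the eigenspaces of $r_e$ for $1$ and $-1$. Proposition \ref{cover} gives an odd exact system of size $p^d\ell^k$. Choose an edge $\wt e$ over some $e$ with $w(\wt e)=1+r_e$. No non-trivial element of $Z$ fixes this vector.

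Suppose that a closed set $O\supseteq\wt e$ has $|O^+|=p^j$ with $j\geq2$. By Lemma \ref{odd}(b), $\gen{R_O}$ is a $\{2,p\}$-group, so it maps injectively to $\Gamma$. Thus $R_O$ gives $p^j$ points of $V$, which cannot lie on an affine line. Hence there are $r_0,r_1,r_2\in R_O$ such that $r_1r_0$ and $r_2r_0$ have linearly independent images in $V$. Their commutator maps to a non-trivial element of $Z\leq\Gamma_e$, contrary to Lemma \ref{obstruction}. By Lemma \ref{dictionary}(c), the loop $Q_{\wt e}$ has the required property.
\end{proof}

\section{Construction of simple Bol loops without Hall subloops}

Let $\Pi$ be a finite set of at least two odd primes. Fix different $p_0,p_1\in\Pi$, and a permutation $p\mapsto p^*$ of $\Pi$ consisting of a single cycle. We construct three odd systems. The first two have $p_0$ reflections for each edge. In the third one, the function $q$ chooses one of them.

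\paragraph{The first system.}
Let $C=\gen c$ have order $p_0$, let $A$ be a non-trivial irreducible $\F_{p_1}C$-module, and put $B=A\rtimes C$. For each $p\in\Pi$, the group $B$ is not a $p$-group, so it has a non-trivial irreducible module $V_p$ over $\F_p$. The module $U_p=V_p\oplus V_p^*$ has an invariant non-degenerate alternating form $\beta$. Let $E_p=U_p\times\F_p$, with product $(u,s)(v,t)=(u+v,s+t+\beta(u,v))$. Its derived subgroup is its centre $Z_p\cong\F_p$. Put
$$X=\Bigl(\prod_{p\in\Pi}E_p\Bigr)\rtimes B,\qquad Z=\prod_{p\in\Pi}Z_p.$$
The subgroup $Z$ is central in $X$. Since $[A,C]=A$ and $[U_p,B]=U_p$, the conjugates of $c$ generate $X$. Therefore $X=X'\rtimes C$, and $[X',X]=X'$ because $X/X'$ is cyclic.

As in Nagy's construction \cite{Nagy1}, we use two copies of $X$. Let $\tau$ exchange the factors of $X\times X$, and define
$$\Gamma_1=\bigl(\{(a,b)\in X\times X:ab\in X'\}\rtimes\gen\tau\bigr)\big/\{(z,z^{-1}):z\in Z\}.$$
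We identify $Z$ with the image of $Z\times1$, which is central in $\Gamma_1$. Let $\Delta_1^+$ and $\Delta_1^-$ be copies of $X/CZ$. The pair $(a,b)$ acts by $a$ on $\Delta_1^+$ and by $b$ on $\Delta_1^-$, and $\tau$ exchanges the copies. Let $R_1$ be the set of involutions of $\Gamma_1$.

The group $Z$ acts trivially on $\Delta_1$, and $X'\times X'$ is transitive on the edges. The edge joining the two copies of $CZ$ has stabilizer $Z\times D$, where $D=\gen{(c,c^{-1}),\tau}$ is dihedral of order $2p_0$. So each $R_{1,e}$ consists of the $p_0$ involutions of a conjugate $D_e$ of $D$.

The normal closure of $(c,c^{-1})$ in $\Gamma_1$ is $\Gamma_1^+$. Indeed, it contains $([c,a],1)$ for all $a\in X'$. The group $\Gamma_1^+$ induces all the inner automorphisms on the first factor, and the normal closure of $[c,X']$ in $X$ is $[X,X']=X'$. So it contains $X'\times1$, and also $1\times X'$.

\paragraph{The second system.}
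Let $Y=\Gamma_1/D$, and consider the following submodules of permutation modules:
$$L^{(p)}=[\F_{p^*}Y,Z_p],\qquad L=\bigoplus_{p\in\Pi}L^{(p)}.$$
Thus $L^{(p)}$ is the $p^*$-primary component of $L$, and $Z_p$ fixes no non-zero vector in it. Let $L_e$ consist of the elements of $L$ supported on the fixed points of $D_e$ in $Y$, and $L'_e$ of those supported on the other points. Both sets of points are $Z$-invariant, so \eqref{decomposition} holds. Moreover $L_e\cap L^{(p)}\neq0$, because $D_e$ has fixed points and $Z_p$ acts freely on $Y$.

Let $(\Gamma_2,\Delta_2,R_2)$ be the system given by Proposition \ref{cover}, with $\Gamma_2=K\rtimes\Gamma_1$. Fix an edge $e_2$ of $\Delta_2$ such that
\begin{equation}\label{generic}
w_{p^*}(e_2)\neq0\quad\text{for every }p\in\Pi.
\end{equation}
Since $Z$ acts trivially on $\Delta_1$ and $L=[L,Z]$, we have $K=[K,Z]$. Hence a normal subgroup of $\Gamma_2$ which maps onto $\Gamma_1^+$ contains $K$. Together with Proposition \ref{cover}(b), this shows that, for every edge $e$ of $\Delta_2$,
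\begin{equation}\label{closure}
\text{if $r\neq r'$ lie in $R_{2,e}$, the normal closure of $rr'$ in $\Gamma_2$ is $\Gamma_2^+$.}
\end{equation}
In particular $\Gamma_2=\gen{R_2}$.

\paragraph{The third system.}
Let $\Gamma_1^+$ and $\Gamma_2^+$ act trivially on $\F_{p_0}$, and let the other elements act as $-1$. The rule $r+1=(c,c^{-1})r$ defines a regular action of $\F_{p_0}$ on the involutions of $D$. Conjugation by $g\in Z\times D$ satisfies $g(r+l)=gr+gl$. So this rule extends by conjugation to all the sets $R_{1,e}$, and we lift it to $\Delta_2$ by Proposition \ref{cover}(b). We obtain an $\F_{p_0}$-family $W_e=R_{2,e}$ for the second system.

Let $(\Gamma_3,\Delta_3,R_3)$ be the system given by Theorem \ref{extension}, with $\Gamma_3=M\rtimes\Gamma_2$ and $M=\Fun(\Delta_2,\F_{p_0})/\F_{p_0}$. A point $r\in W_e$ is fixed by exactly one reflection, namely $r$. Therefore this system is exact, and
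\begin{equation}\label{choice}
\text{the reflection of an edge $\wt e$ of $\Delta_3$ has image $q(\wt e)$ in $\Gamma_2$.}
\end{equation}

Let $M_0\leq M$ be the image of the functions with sum zero on each side. We claim that
\begin{equation}\label{perfect}
[M_0,\Gamma_2^+]=M_0.
\end{equation}
Let $I$ be the module of functions with sum zero on one side, and let $x$ be a point of that side. Then $g\mapsto g\delta_x-\delta_x$ induces a homomorphism from $\Gamma_2^+$ onto $I/[I,\Gamma_2^+]$. It kills $rr'$ for $r\neq r'$ in $R_{2,xy}$, since $rr'$ fixes $x$. As $r$ inverts $rr'$, the $\Gamma_2^+$-conjugates of $rr'$ generate $\Gamma_2^+$, by \eqref{closure}. So $I=[I,\Gamma_2^+]$, and \eqref{perfect} follows.

Finally, choose an edge $e_3$ of $\Delta_3$ over $e_2$. Call a closed set $O\subseteq\Delta_3$ \emph{large} if it contains $e_3$, it is $M_0$-invariant, and $R_O$ maps onto $R_2$. The set $\Delta_3$ is large. Let $\Delta_4$ be a minimal large set, and put $R_4=R_{\Delta_4}$ and $\Gamma_4=\gen{R_4}$.

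\begin{theorem}\label{simple}
The Bol loop $Q$ defined by $(\Gamma_4,\Delta_4,R_4)$ and the edge $e_3$ is simple. The prime divisors of $|Q|$ are the elements of $\Pi$, and $Q$ has no Hall $\pi$-subloop for any $\emptyset\neq\pi\subsetneq\Pi$. In particular, $Q$ has no Sylow $p$-subloop for any prime $p$ dividing its order.
\end{theorem}

\begin{proof}
The group $\Gamma_4$ maps onto $\Gamma_2$, so $\Delta_4$ maps onto $\Delta_2$. Since $M_0$ normalizes $\Gamma_4$, equation \eqref{perfect} gives $M_0\leq\Gamma_4$. The order of $Q$ divides $|\Gamma_4^+|$, which is a $\Pi$-number. It is a multiple of $|X:CZ|$, which is divisible by every $p\in\Pi$.

To prove simplicity, take a non-trivial normal subloop $O^+$, and let $N\trianglelefteq\Gamma_4$ be as in Lemma \ref{dictionary}(d). Some $g\in N$ acts non-trivially on $\Delta_4$. We may assume that it acts trivially on $\Delta_2$. Indeed, suppose that $gx\neq x$ for some $x\in\Delta_2$. Choose $x_1\notin\{x,gx\}$ on the same side, and let $f=\delta_x-\delta_{x_1}\in M_0$. The commutator $gf-f$ lies in $N\cap M$. It takes the value $1$ at $gx$ and vanishes on the opposite side, so it moves every point over $gx$. We can use it in place of $g$.

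Thus some $N$-orbit in $\Delta_4$ contains two different points $(x,u)$ and $(x,u')$. Choose $y$ with $u(xy)\neq u'(xy)$, and a point $(y,v)\in\Delta_4$. On the edges joining $(y,v)$ to these two points, $q$ takes different values $r,r'\in R_{2,xy}$. By \eqref{choice} and Lemma \ref{dictionary}(d), the image of $N$ in $\Gamma_2$ contains $rr'$. By \eqref{closure}, this image is $\Gamma_2^+$. By \eqref{perfect}, $N$ contains $[M_0,N]=M_0$.

Now $O$ is $N$-invariant. Hence it is $M_0$-invariant, and $R_O$ contains the $N$-conjugates of $r_{e_3}$, which map onto $R_2$. So $O$ is large, and $O=\Delta_4$ by minimality. This proves that $Q$ is simple.

Next, let $\emptyset\neq\pi\subsetneq\Pi$, and suppose that $O^+$ is a Hall $\pi$-subloop, where $O\supseteq e_3$ is closed. There is $p\in\pi$ with $p^*\notin\pi$. By Lemma \ref{odd}(b), $R_O$ is the set of involutions of a Hall $(\pi\cup\{2\})$-subgroup of $\Gamma_4$. So its image in $\Gamma_1$ is the set of involutions of a Hall $(\pi\cup\{2\})$-subgroup $T$ of $\Gamma_1$.

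We claim that these involutions generate a group containing $Z_p$. Since $Z_p$ is central, we may conjugate $T$ so that $\tau\in T$. The image of $E_p\times E_p$ is a normal $p$-subgroup, so it lies in $T$. Thus $T$ contains the involutions $(a,a^{-1})\tau$, for $a\in E_p$. The group that they generate contains the elements $(a,a^{-1})$, and their commutators
$$([a,b],[a,b])=[a,b]^2\in Z_p.$$
These generate $Z_p$, as claimed.

Since $Z_p$ acts trivially on $\Delta_1$, Lemma \ref{obstruction} with $\ell=p^*$ shows that $Z_p$ fixes $w_{p^*}(e_2)\in L^{(p)}$. Then this vector is zero, contrary to \eqref{generic}.
\end{proof}

\section{Sylow subloops up to isotopy}

In the last two sections the choice of the edge was essential. By Lemma \ref{dictionary}, some isotope of a Bol loop has a subloop of order $k$ if and only if its system has a closed set with $|O^+|=k$. For odd order, such sets are easy to find.

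\begin{proposition}\label{hall}
Every Bol loop of odd order has an isotope which contains a Hall $\pi$-subloop for every set of primes $\pi$.
\end{proposition}

\begin{proof}
The left multiplication group has odd order \cite[Sections 4 and 6]{FKP}. So the loop comes from an odd exact system, of size $n$. Fix $o\in\Delta^+$. There is a Hall system of $\Gamma$ whose members meet $\Gamma_o$ in Hall subgroups of $\Gamma_o$ \cite[Chapter I, Section 4]{DH}. Let $\gen r$ be its Sylow $2$-subgroup. For a set $\pi$ of odd primes, let $T\ni r$ be its Hall $(\pi\cup\{2\})$-subgroup. The orbit $O=To$ has $|O^+|=n_\pi$, and it is closed by Lemma \ref{odd}(a) and \eqref{count}. All these orbits contain the edge $\{o,ro\}$.
\end{proof}

For even order, $R$ can consist of several conjugacy classes, and a reflection need not normalize any Sylow $p$-subgroup. We have to find a suitable class.

Let $\Gamma$ be a solvable group and $p$ an odd prime. For $r\in\Gamma$ with $r^2=1$, define
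$$s(r)=\prod_M|[M,r]|,$$
where $M$ runs over the factors of $p$-power order in a chief series of $\Gamma$. This does not depend on the series. If $r$ normalizes a Sylow $p$-subgroup $P$, then $P$ has an $r$-invariant series with these factors. By coprime action,
\begin{equation}\label{index}
|P:C_P(r)|=s(r).
\end{equation}

\begin{lemma}\label{classes}
Let $\cC$ be the conjugacy class of $r$.
\begin{enumerate}[(a)]
\item If $T$ is a Hall $p'$-subgroup of $\Gamma$, then $|\cC\cap T|=|\cC|/s(r)$.
\item We have $|\cC|_p\geq s(r)$. If equality holds, then $r$ normalizes a Sylow $p$-subgroup of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|\Gamma|$. Let $M$ be a minimal normal subgroup, and use bars for $\Gamma/M$. All the fibres of $\cC\to\overline\cC$ have the same size. If $|M|$ is odd, the elements of square $1$ in $rM$ are conjugate under $M$, so this size is $|[M,r]|$.

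(a) If $M$ is a $p'$-group, then $M\leq T$, and $|\cC\cap T|/|\cC|=|\overline\cC\cap\overline T|/|\overline\cC|$. If $M$ is a $p$-group, each element of $\overline\cC\cap\overline T$ has one lift in $T$. This lift has square $1$, so it lies in $\cC$, and $|\cC\cap T|=|\overline\cC\cap\overline T|$. In both cases we conclude by induction.

(b) The inequality follows by induction from the description of the fibres. If equality holds, it also holds in $\overline\Gamma$, so $\bar r$ normalizes a Sylow $p$-subgroup $\overline P$. Let $U$ be its preimage. If $M$ is a $p$-group, $U$ is the required subgroup. If $M$ is a $p'$-group of odd order, $U$ has an odd number of Sylow $p$-subgroups, and $r$ normalizes one of them.

Suppose that $M$ is a $2$-group. We use the trace argument which underlies the Glauberman correspondence. Let $P_0$ be a Sylow $p$-subgroup of $C_\Gamma(r)$. Since $|\cC|_p=|\overline\cC|_p$, its image is a Sylow $p$-subgroup of $C_{\overline\Gamma}(\bar r)$. By \eqref{index}, so is $C_{\overline P}(\bar r)$. After conjugating $\overline P$ by an element of $C_{\overline\Gamma}(\bar r)$, we may assume that these two subgroups coincide.

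Let $P\geq P_0$ be a Sylow $p$-subgroup of $U$, and let $M_1=[M,P]$. By the Frattini argument and coprime action,
$$U\gen r=M_1\rtimes N_{U\gen r}(P),\qquad C_{M_1}(P)=0.$$
Write $r=mh$ according to this decomposition. Then $h^2=1$ and $h$ fixes $m$. The group $P_0$ centralizes $r$, so it centralizes both $m$ and $h$. Also $C_P(h)=P_0$. Thus conjugation by $h$ divides $P\setminus P_0$ into pairs. Let $m_1$ be the sum of the vectors $g\cdot m$, where $g$ runs over one member of each pair. In $M_1$ we get
$$0=\sum_{g\in P}g\cdot m=|P_0|m+(1+h)\cdot m_1=m+(1+h)\cdot m_1.$$
Hence $r$ is the conjugate of $h$ by $m_1$, and it normalizes a conjugate of $P$.
\end{proof}

\begin{lemma}\label{bound}
If $(\Gamma,\Delta,R)$ is an exact system of size $n$ and $\Gamma$ is solvable, then $s(r)\geq n_p$ for every $r\in R$.
\end{lemma}

\begin{proof}
Let $\cC\subseteq R$ be a conjugacy class. Choose a Hall $p'$-subgroup $T$ containing a Hall $p'$-subgroup of a point stabilizer. The $T$-orbit $O$ of that point has $|O^+|=|O^-|=n_{p'}$.

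For a normal subgroup $N$ of $\Gamma$ contained in $\Gamma^+$, let $\mu_N(x,y)$ be the proportion of pairs $(x',y')\in Nx\times Ny$ with $r_{x'y'}\in\cC$. Let $a_N$ be the mean of $\mu_N$ on $O^+\times O^-$. Each element of $\cC\cap T$ fixes $n_{p'}$ edges of $O$. So
$$a_{\Gamma^+}=\frac{|\cC|}{n},\qquad a_1\geq\frac{|\cC\cap T|}{n_{p'}}.$$
By Lemma \ref{classes}(a), it suffices to prove that $a_1=a_{\Gamma^+}$. We show that $a_N=a_{N_0}$ for every chief factor $M=N/N_0$ of $\Gamma$ with $N\leq\Gamma^+$.

If $M$ is a $p'$-group, then $N=(N\cap T)N_0$. So $\mu_N(x,y)$ is the mean of $\mu_{N_0}(gx,hy)$ for $g,h\in N\cap T$. These elements preserve $O^+$ and $O^-$, and hence $a_N=a_{N_0}$.

Suppose that $M$ is a $p$-group. It is enough to show that $\mu_{N_0}$ is constant on each set $Nx\times Ny$. Let $\bar x$ and $\bar y$ be the $N_0$-orbits of $x$ and $y$. For $(a,b)\in M\bar x\times M\bar y$, let $\nu_\cC(a,b)$ be the number of $r\in\cC$ with $rb=a$. This number is $|N_0x|$ times the corresponding value of $\mu_{N_0}$. In particular, the sum of the functions $\nu_\cC$ over all classes $\cC\subseteq R$ is constant.

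Each $\nu_\cC$ is a function on the set $A$ of $M$-orbits in $M\bar x\times M\bar y$. These orbits all have the same size, and $(m\bar x,m'\bar y)\mapsto m-m'$ identifies $A$ with $M/(M_{\bar x}+M_{\bar y})$. Let $R^*$ be the set of reflections exchanging $Nx$ and $Ny$. Each $r\in R^*$ acts on $A$ by $(a,b)\mapsto(rb,ra)$. This is an affine map of square $1$, with linear part $-r$. As $b=m'\bar y$ varies, the orbit of $(rb,b)$ varies by $(r-1)m'$. So it runs uniformly over the fixed set $F_r$ of $r$ in $A$. Therefore, up to a positive factor which does not depend on $\cC$,
$$\nu_\cC=\sum_{r\in\cC\cap R^*}\frac{1}{|F_r|}\,1_{F_r}.$$

Let $\chi$ be a non-trivial complex character of $A$. Let $R_\chi$ be the set of $r\in R^*$ such that $\chi$ is constant on $F_r$, and call that constant $\chi_r$. Up to the same factor,
$$\sum_{v\in A}\nu_\cC(v)\chi(v)=\sum_{r\in\cC\cap R_\chi}\chi_r.$$
We must show that this is zero, and we may assume that $R_\chi\neq\emptyset$. Adding over all the classes gives $\sum_{r\in R_\chi}\chi_r=0$. So there are $t,t'\in R_\chi$ with $\chi_t\neq\chi_{t'}$. The midpoint of $v$ and $tv$ lies in $F_t$, so $\chi(tv)=\chi_t^2\chi(v)^{-1}$, and similarly for $t'$. Thus $g=tt'$ satisfies $\chi(gv)=\zeta\chi(v)$ for all $v$, with $\zeta=(\chi_t/\chi_{t'})^2\neq1$. Conjugation by $g$ permutes $\cC\cap R_\chi$ and multiplies each $\chi_r$ by $\zeta$. Hence the sum is zero, and $\nu_\cC$ is constant.
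\end{proof}

\begin{theorem}\label{sylow}
Let $Q$ be a finite Bol loop such that $\LMlt(Q)$ is solvable, and let $p$ be an odd prime. Then some isotope of $Q$ has a Sylow $p$-subloop.
\end{theorem}

\begin{proof}
By Lemma \ref{dictionary}(b), $Q$ comes from an exact system of size $n=|Q|$ with $\Gamma$ solvable. Since $|R|=n$, some class $\cC\subseteq R$ has $|\cC|_p\leq n_p$. For $r\in\cC$, Lemmas \ref{bound} and \ref{classes} give
$$n_p\leq s(r)\leq|\cC|_p\leq n_p.$$
So $r$ normalizes a Sylow $p$-subgroup $P$, and by \eqref{index} it has $n_p$ conjugates under $P$. As $\Gamma^+$ is transitive on $\Delta^+$, the group $P$ has an orbit $O^+\subseteq\Delta^+$ of length $n_p$. The set $O^+\cup rO^+$ is invariant under $P\gen r$, and it is closed by \eqref{count}.
\end{proof}

\section{Concrete examples}

Both examples use the same group of order $54$. Let $F$ be $\F_7$ or $\F_4$. Let $G$ be the group of $3\times3$ monomial matrices over $F$ whose non-zero entries are cube roots of unity with product $1$. It is generated by its nine involutions. Each of them fixes one coordinate $x_k$, and acts on the other two by
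$$(x_i,x_j)\mapsto(\zeta x_j,\zeta^{-1}x_i),\qquad\zeta^3=1.$$
The product of two different involutions has order $3$. The centralizer of an involution $t$ is generated by $t$ and the scalar matrices in $G$.

\subsection{An example of order $63$}

A failure at a single odd prime can already be seen in a small loop. Take $F=\F_7$ and $\Gamma=F^3\rtimes G$. The set $R$ of involutions of $\Gamma$ has $63$ elements, and the fixed set of each one is an affine plane. Let $\Delta^\pm=R\times\{\pm\}$. The group $\Gamma$ acts by conjugation on $R$, and the elements outside its subgroup $\Gamma^+$ of index $2$ also change the sign.

For $a,b\in R$, the order of $ab$ is odd, so some involution $r\in\gen{a,b}$ satisfies $rar=b$. The map $r\mapsto rar$ is thus onto $R$, and hence bijective. So the system is exact. Let $e=\{(a,+),(b,-)\}$, where the planes of $a$ and $b$ are parallel and different.

\begin{proposition}
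The Bol loop $Q_e$ has order $63$, and it has no subloop of order $9$.
\end{proposition}

\begin{proof}
Suppose that $O\supseteq e$ is closed and $|O^+|=9$. By Lemma \ref{odd}(b), $R_O$ is the set of involutions of a Hall $\{2,3\}$-subgroup $T$. Then $T\cong G$ is the stabilizer of a point $m\in F^3$, and $T=\gen{R_O}$. Its subgroup of order $27$ acts on the nine points of $O^+$, so an element of order $3$ in $T$ centralizes $a$. The linear part of this element is scalar. So it is a non-trivial homothety with centre $m$ which preserves the plane of $a$. Hence this plane contains $m$. The same holds for $b$, a contradiction.
\end{proof}

\subsection{An example for the prime $2$}

Now take $F=\F_4$ and $V=F^3$. The weight of a vector is its number of non-zero coordinates. For an involution $t\in G$ fixing the coordinate $x_k$, put
$$B_t=\{x\in V:\ tx=x,\ x_k\neq0\}.$$
This set has $12$ elements, all of odd weight. It is invariant under translation by $(1+t)V$. The stabilizer in $G$ of a vector of weight $1$ or $3$ is isomorphic to $S_3$, and the vector lies in $B_t$ exactly for the three involutions $t$ of this stabilizer. Let $B_1$ be the set of the $28$ vectors of even weight.

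Let $\Gamma=(V\rtimes G)\times\gen z$, with $z$ of order $2$, act on the union $\Delta$ of two copies of $V$. The affine group $\Gamma^+=V\rtimes G$ acts in the same way on both copies, and $z$ exchanges them. Define
$$R=\{(b,t)z:\ t\in G,\ t^2=1,\ b\in B_t\}.$$
These elements are involutions. The set $R$ is invariant under conjugation by $G$, and also by $V$, because a translation changes $b$ by an element of $(1+t)V$. So we have a system of size $64$.

Let $e$ join $x$ in the first copy to $y$ in the second. The element $(b,t)z$ sends $x$ to $y$ if and only if $b=(x+y)+(1+t)x$. Hence $R_e$ has exactly one element for each $t$ such that $x+y\in B_t$. So $|R_e|=3$ if $x+y$ has odd weight, and $|R_e|=1$ otherwise.

Let $\varepsilon:\Gamma\to G\to\{\pm1\}$ be the sign of the underlying permutation of coordinates, and let $\Gamma$ act on $L=\F_3$ through $\varepsilon$. We define an $L$-family as follows.
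\begin{enumerate}[(i)]
\item If $|R_e|=1$, take $W_e=L$ with its linear action. The element of $R_e$ has $t=1$, so it fixes all of $W_e$.
\item If $|R_e|=3$, take $W_e=R_e$. The group $\Gamma_e$ acts on this set through the stabilizer of $x+y$ in $G$, and the sign of this action is $\varepsilon$. So any regular action of $L$ on $R_e$ satisfies $g(w+l)=gw+gl$ for $g\in\Gamma_e$. Choose one for a representative of each orbit of edges, and extend it by this formula. Each point of $W_e$ is fixed by exactly one reflection, namely itself.
\end{enumerate}
By Theorem \ref{extension} we obtain an exact system $(\wt\Gamma,\wt\Delta,\wt R)$. As in \cite{B}, the two primes control each other. The coordinates in $V$ select a copy of $S_3$, and the value of $q$, which lies in a line over $\F_3$, selects the involution of that copy which acts on $V$.

\begin{theorem}\label{two}
There is a Bol loop of order $2^6\cdot3^{64}$, with solvable left multiplication group, such that none of its isotopes has a subloop of order $2^6$.
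\end{theorem}

\begin{proof}
The system has size $64\cdot3^{64}$, and $\wt\Gamma=M\rtimes\Gamma$ is solvable. Suppose that $O$ is closed and $|O^+|=64$, and let $r,r'\in R_O$. Every power of $rr'$ has the form $r''r'$ with $r''\in R_O$. By exactness, such a power is trivial if it fixes a point. So $\gen{rr'}$ acts freely on $O^+$, and the order of $rr'$ is a power of $2$.

Since $M$ is a $3$-group, it follows that $R_O$ maps injectively into $R$. Since different involutions of $G$ have a product of order $3$, at most one $t\neq1$ occurs in the image. Therefore
$$64=|R_O|\leq|B_1|+|B_t|=28+12,$$
a contradiction. Lemma \ref{dictionary} gives the result.
\end{proof}

\end{document}
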